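\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{subsection}
\newtheorem{propo}{Proposition}[subsection]
\newtheorem{corol}[propo]{Corollary}
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Qs}{\mathcal{Q}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\str}{\mathcal{S}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\code}{\operatorname{code}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}
\title{Virtual strings and quasi-symmetric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Turaev identified the skein algebra of virtual knots over $\QQ[z]$ with the polynomial algebra on the non-trivial homotopy classes of virtual strings. We determine the skein algebra as a Hopf algebra, and do so over $\ZZ[z]$: it is the Rees algebra of an algebra of coloured quasi-symmetric functions. It follows that in characteristic zero the Lie coalgebra of strings is cofree and the dual Lie algebra of homotopy invariants is free.
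\end{abstract}
\maketitle

\centerline{\bf Contents}
\vskip0.5truecm

\noindent {\bf 1. Introduction}

\noindent {\bf 2. Generalities on strings and the skein algebra}

\noindent {\bf 3. The skein algebra versus quasi-symmetric functions}

\noindent {\bf 4. Descending diagrams}

\noindent {\bf 5. The Hopf algebra of garlands}

\noindent {\bf 6. Rigid strings}

\noindent {\bf 7. Proof of Theorem \ref{th:main}}

\noindent {\bf 8. The Lie algebra of homotopy invariants}

\noindent {\bf 9. Open questions}

\section{Introduction}

A virtual string records the order and the directions in which a closed curve on an oriented surface meets itself. Putting signs on the crossings turns it into a diagram of a virtual knot. In \cite{tu} Turaev attached to virtual knots a skein algebra $\E$ and proved that, over $\QQ[z]$, it is canonically isomorphic to the polynomial algebra on the non-trivial homotopy classes of strings.

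The algebra $\E$ is a Hopf algebra. Turaev expressed its comultiplication, through the Campbell--Hausdorff series, in terms of a Lie cobracket $\nu$ on strings. The dual of $\nu$ is a Lie bracket on homotopy invariants of strings, and he showed by examples that this bracket is non-zero. This leaves two things undetermined. One does not know which Lie algebra, and hence which Hopf algebra, has been obtained. And the description needs denominators, although $\E$ is defined over $\ZZ[z]$.

We settle both points. At $z=1$ the integral skein algebra is isomorphic, as a Hopf algebra, to an algebra of coloured quasi-symmetric functions. The number of colours of each weight is given by an explicit formula in the numbers of homotopy classes of strings. The Hopf algebra $\E$ is recovered from this specialization by the Rees construction (Theorem \ref{th:main}). Thus its isomorphism type is known over every ground ring. Unlike Turaev's isomorphism, ours depends on choices.

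As a consequence, over a field of characteristic zero, the homotopy invariants vanishing on the trivial string form a completed free Lie algebra (Theorem \ref{th:lie}). Any two of them are either proportional or satisfy no Lie relation at all. We also find the size of the kernel of $\nu$ and characterize its image. In positive characteristic the Lie algebra is not free.

The proof starts from the observation that the comultiplication of a descending diagram has the shape of the Connes--Kreimer comultiplication of a rooted tree \cite{ck}. This presents a graded version of the skein algebra as a quotient of a combinatorial Hopf algebra whose dual is free. Freeness passes to Hopf subalgebras, so at this stage nothing needs to be known about the homotopy relation. To go from fields to $\ZZ$ we use a large family of strings admitting no simplifying or triangle moves.

Several ingredients come from earlier work. We use Turaev's theorem, whose prototype for a fixed surface is in \cite{tu1}, and the monotonicity theorem for strings \cite{hs}, \cite{imn}, \cite{ca}. For rooted trees, freeness of the Connes--Kreimer Lie algebra is due to Foissy \cite{fo1}, see also Chapoton \cite{cha}. The leftmost grafting in Section \ref{s:gar} is adapted from Foissy's treatment of planar trees \cite{fo2}. Quasi-shuffle algebras go back to Newman and Radford \cite{nr} and Hoffman \cite{ho}. Their recognition by means of the Frobenius map, over perfect fields, is the subject of \cite{nr} and of Kuhn's paper \cite{ku}. The cobracket $\nu$ was studied further by Cahn \cite{ca} as a source of bounds on the number of crossings, and strings were tabulated by Gibson \cite{gi} and Chen \cite{ch}. We know of no earlier determination of the Lie algebra of invariants or of the Hopf algebra $\E$.

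\section{Generalities on strings and the skein algebra}

References to sections of \cite{tu} are to the version of October 2003. Gradings never introduce signs.

\subsection{Strings}\label{s:str}
A \emph{string} of rank $m$ is an oriented circle with $m$ \emph{arrows}. An arrow is an ordered pair of points, its tail and its head, and the $2m$ endpoints are distinct. Strings are taken up to orientation-preserving homeomorphism. Two endpoints are \emph{adjacent} if they bound an arc containing no other endpoint. Two arrows are \emph{linked} if their endpoints alternate.

A generic closed curve on an oriented surface gives a string with one arrow for each crossing. \emph{Homotopy} of strings is generated by the moves which the flat Reidemeister moves, with all orientations, induce on strings. We need only the following features of these moves.
\begin{itemize}
\item A move of type 1 deletes or adds an arrow with adjacent endpoints.
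\item A move of type 2 deletes or adds two arrows $(a,b)$, $(b',a')$ such that $a$ is adjacent to $a'$ and $b$ is adjacent to $b'$.
\item A move of type 3 keeps the rank. It involves three arrows whose six endpoints split into three pairs of adjacent points, no pair being the two ends of one arrow.
\end{itemize}

Let $\str_0$ be the set of homotopy classes other than the class of the string without arrows. The \emph{weight} of a string is its rank plus one. The weight $|\alpha|$ of $\alpha\in\str_0$ is the least weight of a string in $\alpha$. Let $a_w$ be the number of elements of $\str_0$ of weight $w$. It is finite, and
\begin{equation}\label{e:small}
a_1=a_2=a_3=0,\qquad a_4=2,
\end{equation}
see \cite[2.8, 3.6]{tu} and \cite{gi}.

The next theorem results from the work of Hass and Scott \cite{hs}, Ilyutko, Manturov and Nikonov \cite{imn}, and Cahn \cite{ca}. For statements see \cite[Theorem 1.1]{fr} and \cite[Section 3]{ch}.

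\begin{theor}[Monotonicity]\label{th:mono}
A string can be transformed into any string of least rank in its homotopy class by a sequence of moves none of which increases the rank.
\end{theor}

\subsection{The skein algebra}
An \emph{arrow diagram} is a string with a sign $\pm1$ on each arrow. A knot diagram on a surface gives an arrow diagram: take the string of the underlying curve and give each arrow the sign of its crossing. In this convention a crossing change alters one sign and nothing else. \emph{Virtual knots} are arrow diagrams modulo the moves induced by the Reidemeister moves. Each move on strings is covered by such a move once the signs of the arrows involved are suitably chosen. We write $[D]$ for the virtual knot of $D$. We write $\langle D\rangle$ for the class in $\str_0$ of the underlying string, or for $0$ if this string is homotopically trivial.

Let $e=(a,b)$ be an arrow of $D$. The arrows with both endpoints in the interior of the oriented arc $ab$ form a diagram $D'_e$. The arc $ba$ similarly gives $D''_e$. The \emph{skein algebra} $\E$ is the commutative $\ZZ[z]$-algebra generated by the virtual knots, subject to the vanishing of the trivial knot and to the relations
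\begin{equation}\label{e:skein}
[D]-[D^-_e]=z\,[D'_e]\,[D''_e].
\end{equation}
Here $e$ is a positive arrow of $D$, and $D^-_e$ is $D$ with $e$ made negative.

\subsection{Comultiplication and Turaev's theorem}
The endpoints of $D$ divide its circle into edges. Let $a_-$ and $a_+$ be the edges entering and leaving an endpoint $a$. Consider functions $f$ from the set of edges to $\{1,2\}$ such that each arrow $e=(a,b)$ satisfies one of two conditions:
\begin{itemize}
\item[(i)] $f(a_-)=f(a_+)$ and $f(b_-)=f(b_+)$;
\item[(ii)] $f(a_+)=f(b_-)$, $f(a_-)=f(b_+)$, and $f(a_-)-f(a_+)=\sign(e)$.
\end{itemize}
The arrows satisfying (ii) are \emph{cutting}. We call $f$ a \emph{labeling} if no two cutting arrows are linked. Let $|f|$ be the number of cutting arrows and $s(f)$ the product of their signs.

Oriented smoothing along the cutting arrows produces $|f|+1$ circles, on each of which $f$ is constant. Each circle, with the non-cutting arrows having both endpoints on it, is an arrow diagram. Arrows joining different circles are lost. Let $D_{f,i}\in\E$ be the product of the diagrams with label $i$, and set
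\begin{equation}\label{e:delta}
\Delta[D]=\sum_f s(f)\,z^{|f|}\,D_{f,1}\otimes D_{f,2}.
\end{equation}

\begin{theor}[Turaev {\cite[Theorem 9.3.1 and Section 10]{tu}}]\label{th:tur}
Formula \eqref{e:delta} makes $\E$ a Hopf algebra over $\ZZ[z]$, whose counit kills every $[D]$. There is a $\QQ[z]$-algebra isomorphism $\nabla:\E\otimes\QQ\to\QQ[z][\str_0]$ such that $\nabla[D]-\langle D\rangle$ is a polynomial in classes of strings of smaller rank than $D$.
\end{theor}

For a commutative ring $k$, let $\A_0(k)$ be the free $k$-module with basis $\str_0$. Turaev's Lie cobracket on $\A_0(k)$ is
$$\nu\langle D\rangle=\sum_e \Big(\langle D'_e\rangle\otimes\langle D''_e\rangle-\langle D''_e\rangle\otimes\langle D'_e\rangle\Big),$$
see \cite[8.2]{tu}. The dual Lie algebra $\A_0(k)^*$ consists of the $k$-valued homotopy invariants of strings that vanish on the trivial string.

Set $H=\E/(z-1)\E$. This is a Hopf algebra over $\ZZ$, and we denote its augmentation ideal by $I$. Let $F_wH$ be the subgroup spanned by the products $[D_1]\cdots[D_n]$, $n\ge0$, in which the weights of the diagrams $D_i$ add up to at most $w$.

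\section{The skein algebra versus quasi-symmetric functions}

\subsection{Coloured quasi-symmetric functions}
Let $X$ be a set of \emph{colours}, each with a positive integer weight, and with finitely many colours of each weight. A \emph{letter} is a symbol $\xi^n$ with $\xi\in X$ and $n\ge1$. Its weight is $n$ times the weight of $\xi$. The free abelian group $V=\bigoplus_w V_w$ on the letters is a commutative ring without unit, with
$$\xi^m\cdot\xi^n=\xi^{m+n},\qquad \xi^m\cdot\eta^n=0\quad(\xi\ne\eta).$$
Let $\Qs_X=\bigoplus_{n\geq0}V^{\otimes n}$ be the free abelian group on words, graded by total weight. Give it the deconcatenation comultiplication and the product whose unit is the empty word and which satisfies
$$(au)*(bv)=a\,(u*bv)+b\,(au*v)+(a\cdot b)\,(u*v)$$
for letters $a,b$ and words $u,v$. Then $\Qs_X$ is a commutative Hopf algebra \cite{nr}, \cite{ho}. For a single colour it is the usual algebra of quasi-symmetric functions. Let $\Qs^+_X$ be the span of the non-empty words.

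We recall the universal property of $\Qs_X$. Write $\bar\Delta h=\Delta h-h\otimes1-1\otimes h$, and let $\bar\Delta^{n-1}$ be the iterate of $\bar\Delta$ with $n$ tensor factors.

\begin{lemma}\label{l:univ}
Let $B$ be a commutative Hopf algebra over $\ZZ$ with augmentation ideal $B^+$. Suppose that each element of $B^+$ is killed by $\bar\Delta^{n}$ for large $n$. For any ring homomorphism $\varphi:B^+\to V$, the formulas
$$\Phi(1)=1,\qquad \Phi(h)=\sum_{n\ge1}\varphi^{\otimes n}\bar\Delta^{n-1}(h)\quad(h\in B^+)$$
define a Hopf algebra homomorphism $\Phi:B\to\Qs_X$.
\end{lemma}

\begin{proof}
The map $\Phi$ is a coalgebra map. A coalgebra map from $B$ or $B\otimes B$ to $\Qs_X$ that preserves $1$ is determined by its component in $V$. The coalgebra maps $h\otimes h'\mapsto\Phi(hh')$ and $h\otimes h'\mapsto\Phi(h)*\Phi(h')$ agree when $h$ or $h'$ is $1$. For $h,h'\in B^+$, both have $V$-component $\varphi(h)\cdot\varphi(h')$. So they coincide.
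\end{proof}

\subsection{Structure of the skein algebra}
Define integers $v_w$ and $c_w$, for $w\ge1$, by
\begin{equation}\label{e:vc}
1-\sum_{w}v_wt^w=\prod_{w}(1-t^w)^{a_w},\qquad v_w=\sum_{d\mid w}c_d.
\end{equation}

\begin{theor}\label{th:main}
The integers $c_w$ are non-negative. Let $X$ be a set with $c_w$ colours of weight $w$ for every $w$.
\begin{itemize}
\item[(i)] There is an isomorphism $H\to\Qs_X$ of Hopf algebras over $\ZZ$ that carries $F_wH$ onto the span of the words of weight at most $w$, for every $w$.
\item[(ii)] As a Hopf algebra over $\ZZ[z]$, the skein algebra $\E$ is isomorphic to the Rees algebra of $\Qs_X$, that is, to the $\ZZ[z]$-subalgebra of $\Qs_X[z,z^{-1}]$ generated by $z^{-1}\Qs_X^+$.
\end{itemize}
\end{theor}

The proof is prepared in Sections \ref{s:desc}--\ref{s:rigid} and completed in Section \ref{s:proof}.

\subsection{Structure of the Lie algebra}
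For a field $k$, let $\LL=\bigoplus_w\LL_w$ be the free Lie algebra over $k$ with $v_w$ generators of weight $w$ for every $w$.

\begin{theor}\label{th:lie}
Let $k$ be a field of characteristic zero.
\begin{itemize}
\item[(i)] The Lie coalgebra $\A_0(k)$ is cofree: it is isomorphic to $\bigoplus_w\LL_w^*$, with the span of the classes of weight at most $w$ corresponding to $\bigoplus_{i\le w}\LL_i^*$. Hence $\A_0(k)^*$ is isomorphic to the completed free Lie algebra $\prod_w\LL_w$.
\item[(ii)] Any two linearly independent elements of $\A_0(k)^*$ freely generate a free Lie algebra.
\end{itemize}
Both statements fail over every field of positive characteristic.
\end{theor}

This theorem is proved in Section \ref{s:lie}.

\subsection{Examples}
1. By \eqref{e:small} and \eqref{e:vc}, we have $c_w=v_w=a_w$ for $w\le7$, while $v_8=a_8-1$ and $c_8=a_8-3$. The first non-zero bracket in $\LL$ has weight $8$. This agrees with the string of rank $7$ with non-zero cobracket found in \cite[8.4]{tu}.

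2. The coefficients $u_p$ of Turaev's polynomial $u$ satisfy $[u_p,u_q]\ne0$ for $p\ne q$, see \cite[8.4]{tu}. By Theorem \ref{th:lie}, no non-zero Lie polynomial in $u_p,u_q$ vanishes. The same holds for any two non-proportional rational invariants vanishing on the trivial string.

3. Quasi-shuffles cannot be replaced by shuffles in Theorem \ref{th:main}. In a shuffle algebra the square of a letter is divisible by $2$, whereas $H/2H$ is a polynomial ring by Lemma \ref{l:poly} below.

\section{Descending diagrams}\label{s:desc}

\subsection{Open strings}
An \emph{open string} is defined like a string, on an interval oriented from left to right. The \emph{span} of an arrow is the closed subinterval bounded by its endpoints. An arrow is \emph{isolated} if it is linked with no other arrow. Set $s(e)=1$ if the arrow $e$ points to the right and $s(e)=-1$ otherwise.

Given an open string $\mu$, glue the ends of the interval together and give each arrow $e$ the sign $s(e)$. This is the \emph{descending diagram} of $\mu$. We denote its class in $\E$ or in $H$ by $[\mu]$.

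Let $\mu[e]$ be the open string formed by the arrows lying in the interior of the span of $e$. For a set $C$ of arrows with pairwise disjoint spans, let $\mu_C$ be the open string formed by the arrows having no endpoint in these spans.

\begin{lemma}\label{l:desc}
For every open string $\mu$, we have in $H\otimes H$
\begin{equation}\label{e:ck}
\Delta[\mu]=[\mu]\otimes1+\sum_C\Big(\prod_{e\in C}s(e)\,[\mu[e]]\Big)\otimes[\mu_C].
\end{equation}
The sum is over all sets $C$ of arrows with pairwise disjoint spans, the empty set included.
\end{lemma}

\begin{proof}
Read a labeling $f$ along the interval. By the choice of signs, $f$ drops from $2$ to $1$ at the left endpoint of each cutting arrow and rises from $1$ to $2$ at its right endpoint. It is constant elsewhere.

If $f$ starts with the value $1$, there can be no first cutting endpoint. So $f$ is constant and contributes $[\mu]\otimes 1$. If $f$ starts with the value $2$, the left and right endpoints of cutting arrows alternate. So the cutting arrows form a set $C$ with disjoint spans. Conversely, each such $C$ comes from exactly one labeling, equal to $1$ inside the spans and to $2$ outside. The circles with label $1$ carry the descending diagrams of the $\mu[e]$, $e\in C$. The only circle with label $2$ carries that of $\mu_C$.
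\end{proof}

\subsection{Polynomial generators}
For each $\alpha\in\str_0$, choose a string of least rank in $\alpha$ and cut its circle at a point to get an open string $\mu_\alpha$. Set $x_\alpha=[\mu_\alpha]$, and give a monomial $x_{\alpha_1}\cdots x_{\alpha_n}$ the weight $|\alpha_1|+\dots+|\alpha_n|$. The following lemma is a direct consequence of Theorems \ref{th:mono} and \ref{th:tur}.

\begin{lemma}\label{l:poly}
The algebra $\E$ is the polynomial algebra over $\ZZ[z]$ on the $x_\alpha$. The monomials of weight at most $w$ form a basis of $F_wH$.
\end{lemma}

\begin{proof}
Let $N_w\subset\E$ be the $\ZZ[z]$-span of the monomials of weight at most $w$. We show by induction on $w$ that $[D]\in N_w$ for every diagram $D$ of weight at most $w$. This is clear for $w=1$.

The diagrams $D'_e,D''_e$ have smaller weights than $D$, and the sum of their weights is at most $w$. So the right-hand side of \eqref{e:skein} lies in $N_w$ by induction. Thus, for diagrams of weight at most $w$, the class of $[D]$ modulo $N_w$ depends only on the underlying string. It is therefore unchanged by any move between strings of weight at most $w$. By Theorem \ref{th:mono}, $[D]$ is congruent modulo $N_w$ either to $0$ or to some $x_\alpha$ with $|\alpha|\le w$. Hence $[D]\in N_w$.

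By Theorem \ref{th:tur}, $\nabla(x_\alpha)-\alpha$ is a polynomial in classes of smaller weight than $\alpha$. So the elements $\nabla(x_\alpha)$ are algebraically independent over $\QQ[z]$, and the $x_\alpha$ are algebraically independent over $\ZZ[z]$. Both claims follow.
\end{proof}

\subsection{The graded algebra}\label{s:graded}
In the term of \eqref{e:delta} indexed by $f$, the total weight of the $|f|+1$ diagrams equals the weight of $D$ minus the number of lost arrows. So $\Delta$ respects the filtration of $H$, and
$$G=\bigoplus_{w\ge0}F_wH/F_{w-1}H\qquad(F_{-1}H=0)$$
is a connected graded Hopf algebra over $\ZZ$. By Lemma \ref{l:poly}, it is the polynomial ring on the classes $\bar x_\alpha$ of the $x_\alpha$. Its Hilbert series is
\begin{equation}\label{e:hilb}
h(t)=\prod_w(1-t^w)^{-a_w}=\Big(1-\sum_wv_wt^w\Big)^{-1}.
\end{equation}

For an open string $\mu$ of rank $m$, let $\{\mu\}$ be the class of $[\mu]$ in $G_{m+1}$. A term of \eqref{e:ck} loses an arrow exactly when $C$ contains a non-isolated arrow. Call $C$ a \emph{cut} if it consists of isolated arrows with pairwise disjoint spans. Then, in $G\otimes G$,
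\begin{equation}\label{e:grck}
\Delta\{\mu\}=\{\mu\}\otimes1+\sum_{C\ \mathrm{a\ cut}}\Big(\prod_{e\in C}s(e)\,\{\mu[e]\}\Big)\otimes\{\mu_C\}.
\end{equation}

\section{The Hopf algebra of garlands}\label{s:gar}

\subsection{Definitions}
A \emph{bubble} is an open string having an arrow, its \emph{outer arrow}, whose span contains all the endpoints. A \emph{garland} is a concatenation of finitely many bubbles, possibly none. No homotopy relation is imposed. Let $\C$ be the free abelian group on the garlands, graded by rank. Under concatenation it is the free associative ring on the bubbles.

Let $C$ be a cut of a garland $\mu$. The span of each $e\in C$ carries a bubble with outer arrow $e$. Let $\mu^C$ be the concatenation of these bubbles, from left to right. The remainder $\mu_C$ is again a garland. Set
$$\Delta\mu=\sum_{C\ \mathrm{a\ cut}}\mu^C\otimes\mu_C.$$
This map is multiplicative. An arrow of $\mu^C$ or $\mu_C$ is isolated there if and only if it is isolated in $\mu$. It follows that both $(\Delta\otimes\id)\Delta\mu$ and $(\id\otimes\Delta)\Delta\mu$ equal
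$$\sum\mu^{C_1}\otimes(\mu^{C_2})_{C_1}\otimes\mu_{C_2},$$
summed over the pairs of cuts such that each span of $C_1$ lies in a span of $C_2$. Thus $\C$ is a connected graded Hopf algebra of finite rank in each degree.

\begin{lemma}\label{l:theta}
There is a surjective homomorphism of graded Hopf algebras $\theta:\C\to G$.
\end{lemma}

\begin{proof}
For a bubble $b$ with outer arrow $e$, set $\theta(b)=s(e)\{b[e]\}$, and extend multiplicatively. The rank of $b$ exceeds that of $b[e]$ by one, so $\theta$ preserves the grading. The cuts of $b$ are the one-element set consisting of $e$, which contributes $b\otimes1$, and the cuts of $b[e]$. So the equality $(\theta\otimes\theta)\Delta b=\Delta\theta(b)$ is Formula \eqref{e:grck} for $\mu=b[e]$, multiplied by $s(e)$. Finally, if $b[e]=\mu_\alpha$, then $\theta(b)=\pm\bar x_\alpha$.
\end{proof}

\subsection{The dual algebra}
Let $W$ be the graded dual of $\C$, with basis $\{\delta_\mu\}$ dual to the garlands. The coefficient of $\delta_\kappa$ in $\delta_\mu\delta_\lambda$ is the number of cuts $C$ of $\kappa$ with $\kappa^C=\mu$ and $\kappa_C=\lambda$.

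Read the endpoints of a garland $\mu$ from left to right. Write $1$ for the left endpoint of an isolated arrow and $0$ for every other endpoint. The resulting word is $\code(\mu)$. Codes of equal length are ordered lexicographically, with $0<1$. The \emph{depth} $\dep(\mu)$ is the number of $1$'s with which the code begins. The code of a bubble begins with $1$ and ends with $0$, so only the empty garland has depth $0$.

\begin{lemma}\label{l:free}
The ring $W$ is the free associative ring on the $\delta_\mu$ with $\dep(\mu)=1$.
\end{lemma}

\begin{proof}
For garlands $\mu,\lambda$, let $\mu\triangleright\lambda$ be the garland obtained by inserting $\mu$ into $\lambda$ just after the first $\dep(\lambda)$ endpoints. Its code is obtained by the same insertion, and its depth is $\dep(\mu)+\dep(\lambda)$. We claim that
\begin{equation}\label{e:lead}
\delta_\mu\delta_\lambda=\delta_{\mu\triangleright\lambda}+(\text{terms with strictly smaller codes}).
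\end{equation}

We may assume that $\mu=b_1\cdots b_r$ with bubbles $b_i$ and $r\ge1$. Put $d=\dep(\lambda)$. A pair $(\kappa,C)$ with $\kappa^C=\mu$ and $\kappa_C=\lambda$ is determined by integers $p_1\le\dots\le p_r$, where $p_i$ is the number of endpoints of $\lambda$ preceding $b_i$ in $\kappa$. There are three cases.

If $p_1<d$, then $\dep(\kappa)=p_1+\dep(\mu)<\dep(\mu\triangleright\lambda)$. So $\kappa$ has a smaller code than $\mu\triangleright\lambda$.

Suppose that $p_1\ge d$ and that $p_i>d$ for some $i$, and take the least such $i$. The codes of $\kappa$ and $\mu\triangleright\lambda$ both begin with $d$ symbols $1$ followed by $\code(b_1\cdots b_{i-1})$. The next symbol for $\kappa$ is the $(d+1)$-st symbol of $\code(\lambda)$, which is $0$. The next symbol for $\mu\triangleright\lambda$ is the first symbol of $\code(b_i)$, which is $1$. Again $\kappa$ has the smaller code.

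In the remaining case all $p_i$ equal $d$, and $\kappa=\mu\triangleright\lambda$. This proves \eqref{e:lead}.

For fixed $\lambda$ and for $\mu$ of fixed rank, $\code(\mu\triangleright\lambda)$ is a strictly increasing function of $\code(\mu)$. So \eqref{e:lead} gives, by induction on $n$,
\begin{equation}\label{e:lead2}
\delta_{\mu_1}\cdots\delta_{\mu_n}=\delta_\kappa+(\text{terms with strictly smaller codes}),
\end{equation}
where $\kappa=(\cdots(\mu_1\triangleright\mu_2)\triangleright\cdots)\triangleright\mu_n$.

Every non-empty garland $\kappa$ is of the form $\mu\triangleright\lambda$ with $\dep(\lambda)=1$ in exactly one way. Indeed, $\mu$ must be the longest run of consecutive spans of isolated arrows beginning at the second endpoint of $\kappa$, possibly empty. Conversely, deleting this run leaves a garland of depth one. By induction on the depth, each garland $\kappa$ arises in \eqref{e:lead2} from exactly one sequence of garlands $\mu_1,\dots,\mu_n$ of depth one. The corresponding products are related to the basis $\{\delta_\kappa\}$ by a unitriangular matrix in each degree, so they form a basis.
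\end{proof}

\subsection{Primitive elements}
Let $P=\bigoplus_wP_w$ be the group of primitive elements of $G$.

\begin{propo}\label{p:prim}
The group $P_w$ has rank $v_w$. For every field $k$, the space of primitive elements of $G\otimes k$ is $P\otimes k$.
\end{propo}

\begin{proof}
Let $U$ be the graded dual of $G\otimes k$. By Lemma \ref{l:theta}, $U$ is a Hopf subalgebra of $W_k=W\otimes k$. A connected graded Hopf algebra over a field is free as a left module over any graded Hopf subalgebra \cite[Theorem 4.4]{mm}. So $W_k$ is a free $U$-module. By Lemma \ref{l:free}, the augmentation ideal $W_k^+$ is a free left $W_k$-module, and hence also a free $U$-module. The resolution
$$0\to W_k^+\to W_k\to k\to0$$
shows that $\Tor_1^U(k,U^+)=\Tor_2^U(k,k)=0$. Therefore the graded $U$-module $U^+$ is free, and it is isomorphic to $U\otimes\big(U^+/(U^+)^2\big)$.

Let $q(t)$ be the Hilbert series of $U^+/(U^+)^2$. We have shown that $h(t)-1=h(t)q(t)$. By \eqref{e:hilb}, $q(t)=\sum v_wt^w$. The primitive elements of $G\otimes k$ form the graded dual of $U^+/(U^+)^2$. So they have dimension $v_w$ in weight $w$, whatever $k$ is.

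Taking $k=\QQ$ gives the rank of $P_w$. As the kernel of a map between free abelian groups of finite rank, $P_w$ is a direct summand of $G_w$. So $P_w\otimes k$ embeds in the space of primitive elements of $G_w\otimes k$, and the dimensions agree.
\end{proof}

Let $L_w\subset G_w$ be the span of the generators $\bar x_\alpha$ of weight $w$. Let $j:P_w\to L_w$ take the linear part of a polynomial. The next lemma is a case of a standard fact from \cite[Section 4]{mm}. We include the short proof.

\begin{lemma}\label{l:frob}
Let $p$ be a prime. The kernel of $j\otimes\FF_p$ is zero if $p\nmid w$, and equals $\{y^p\mid y\in P_{w/p}\otimes\FF_p\}$ if $p\mid w$. In particular, $j$ is injective and $v_w\le a_w$.
\end{lemma}

\begin{proof}
The $p$-th power of a primitive element of $G\otimes\FF_p$ is primitive and has no linear part. Conversely, let $g$ lie in the kernel. Let $\varepsilon_\alpha$ be the functional which takes the coefficient of the monomial $\bar x_\alpha$. Then $\partial_\alpha=(\id\otimes\varepsilon_\alpha)\Delta$ is a derivation of $G\otimes\FF_p$ lowering the weight by $|\alpha|$. It sends $\bar x_\alpha$ to $1$ and kills the other generators of weight at most $|\alpha|$. Since $g$ is primitive, $\partial_\alpha g=\varepsilon_\alpha(g)=0$. Thus
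$$\frac{\partial g}{\partial\bar x_\alpha}+\sum_{|\beta|>|\alpha|}(\partial_\alpha\bar x_\beta)\,\frac{\partial g}{\partial\bar x_\beta}=0 .$$
By descending induction on $|\alpha|$, all partial derivatives of $g$ vanish. So $g=y^p$ for some $y$, and $g=0$ unless $p\mid w$. As $(\bar\Delta y)^p=\bar\Delta g=0$ in a polynomial ring, $y$ is primitive. Now apply Proposition \ref{p:prim}. The last claim follows by taking a prime not dividing $w$.
\end{proof}

\section{Rigid strings}\label{s:rigid}

\subsection{A family of strings}
Call a string with at least one arrow \emph{rigid} if it admits no move of type 3 and no move decreasing the rank. By Theorem \ref{th:mono}, a rigid string is the only string of least rank in its homotopy class. So distinct rigid strings of rank $m$ give distinct elements of $\str_0$ of weight $m+1$.

\begin{lemma}\label{l:rigid}
For $m\ge7$, there are at least $(m-5)\,(m-3)!$ rigid strings of rank $m$ in which every arrow is linked with another one.
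\end{lemma}

\begin{proof}
Consider the permutations $\sigma$ of $\{1,\dots,m\}$ such that
$$\sigma(1)=1,\quad\sigma(2)=2,\quad\sigma(3)\ne m,\quad\sigma(m)\ne3,\quad\sigma(m)\ne m.$$
There are at least $(m-2)!-3\,(m-3)!=(m-5)\,(m-3)!$ of them. Place points $t_1,\dots,t_m,h_1,\dots,h_m$ on the circle in this order, and draw the arrows $e_i=(t_i,h_{\sigma(i)})$. The string determines $\sigma$, because $t_1$ is the only tail that follows a head. The arrow $e_1$ is linked with all the others.

Call a pair of adjacent endpoints \emph{mixed} if it consists of a tail and a head. The only mixed pairs are $\{t_m,h_1\}$ and $\{t_1,h_m\}$. Neither is an arrow, so no decreasing move of type 1 applies. A decreasing move of type 2 would use both mixed pairs, which forces $\sigma(m)=m$.

A move of type 3 uses three pairs containing three tails altogether. So an odd number of them are mixed, and hence exactly one is. Say it consists of the tail of $e$ and the head of $e'$, and let $e''$ be the third arrow. Then the tails of $e',e''$ are adjacent, and so are the heads of $e,e''$.

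If the mixed pair is $\{t_m,h_1\}$, then $e=e_m$ and $e'=e_1$. The tails give $e''=e_2$, and the heads give $\sigma(m)\in\{1,3\}$. If the mixed pair is $\{t_1,h_m\}$, then $e=e_1$ and $e'=e_i$ with $\sigma(i)=m$. The heads give $e''=e_2$, and the tails give $i\in\{1,3\}$. All these possibilities are excluded.
\end{proof}

\subsection{Growth of the numbers $v_w$}

\begin{lemma}\label{l:growth}
We have $c_w\ge0$ for all $w$. If $v_w>0$ and $p$ is a prime dividing $w$, then $v_{w/p}<v_w$.
\end{lemma}

\begin{proof}
Let $\Sigma_w$ be the sum of the $v_d$ over the divisors $d<w$ of $w$. Recall that $0\le v_d\le a_d$. By \eqref{e:small}, $\Sigma_w=0$ for $w\le7$. We show that $\Sigma_w<v_w$ for $w\ge8$. This gives the second claim at once. It also gives $0\le c_w\le v_w$ by induction, since $c_w=v_w-\sum_{d\mid w,\,d<w}c_d$.

Put $m=w-1\ge7$. If $\alpha$ is the class of a string from Lemma \ref{l:rigid}, then $\mu_\alpha$ has no isolated arrow. So $\bar x_\alpha$ is primitive by \eqref{e:grck}. Hence
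$$v_w\ge(m-5)\,(m-3)!.$$
For $w=8,9$ this number exceeds $2$, whereas $\Sigma_w\le a_4=2$.

Let $w\ge10$, and put $n=\lfloor(m-1)/2\rfloor\ge4$. Every divisor $d<w$ of $w$ satisfies $d-1\le n$. The number of open strings of rank $r\geq 1$ beginning with a tail is $M_r=(2r-1)!/(r-1)!$, so $a_{r+1}\le M_r$. Since $M_{r+1}\ge2M_r$, we get $\Sigma_w<2M_n$. On the other hand, $m\ge2n+1$ and $(n-2)\,(n-1)!\ge2n-1$. Therefore
$$v_w\ge(2n-4)\,(2n-2)!\ge\frac{2\,(2n-1)!}{(n-1)!}=2M_n>\Sigma_w.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

By Lemma \ref{l:growth} the set $X$ exists. By \eqref{e:vc}, the group $V_w$ has rank $v_w$. We first construct a ring homomorphism identifying $P$ with $V$, and then apply Lemma \ref{l:univ}.

\subsection{A lemma on lattices}

\begin{lemma}\label{l:lat}
Let $d_1\mid d_2\mid\dots\mid d_r$ be positive integers with $d_1=1$, and let $u_1,\dots,u_r\in\ZZ^r$. Suppose that for every prime $p$, the $u_i$ with $p\mid d_i$ are linearly independent modulo $p$. Then $\ZZ^r$ has a basis $u'_1,\dots,u'_r$ with $u'_i\in u_i+d_i\ZZ^r$.
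\end{lemma}

\begin{proof}
This is clear for $r=1$. Let $r\ge2$ and $u_r=(n_1,\dots,n_r)$. No prime divides $d_r$ and all the $n_i$. Adding $d_r$ to $n_2$ if necessary, we may assume that $n_2\neq 0$. Let $g=\gcd(n_2,\dots,n_r)$, and let $\ell$ be the product of the primes dividing $g$ but not $n_1$. Then $n_1+\ell d_r$ is prime to $g$. So $u'_r=(n_1+\ell d_r,n_2,\dots,n_r)$ is a primitive vector in $u_r+d_r\ZZ^r$.

A prime dividing some $d_i$ divides $d_r$. Hence the images of $u_1,\dots,u_{r-1}$ in $\ZZ^r/\ZZ u'_r\cong\ZZ^{r-1}$ satisfy the hypothesis. By induction there are $u'_i\in u_i+d_i\ZZ^r$, for $i<r$, whose images form a basis of this quotient.
\end{proof}

\subsection{Matching primitive elements with letters}

\begin{lemma}\label{l:phi}
There is a graded ring homomorphism $\bar\varphi:G^+\to V$ whose restriction to $P$ is bijective.
\end{lemma}

\begin{proof}
Since $G$ is a polynomial ring, we may choose the values $\bar\varphi(\bar x_\alpha)\in V_{|\alpha|}$ freely. Suppose that they are chosen for $|\alpha|<w$ so that $\bar\varphi:P_d\to V_d$ is bijective for all $d<w$. This determines $\bar\varphi$ on the monomials of weight $w$ with at least two factors. Let $\varphi_0:G_w\to V_w$ take these values on such monomials and vanish on $L_w$. We need a linear map $\psi:L_w\to V_w$ such that $\varphi_0+\psi j$ is bijective on $P_w$. Put $r=v_w$. If $r=0$, take $\psi=0$.

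Let $r>0$. As $j$ is injective, there are a basis $y_1,\dots,y_r$ of $P_w$ and a part $l_1,\dots,l_r$ of a basis of $L_w$ with
$$j(y_i)=d_il_i,\qquad d_1\mid d_2\mid\dots\mid d_r,\qquad d_i>0.$$
For a prime $p$, the $y_i$ with $p\mid d_i$ give a basis of the kernel $K_p$ of $j\otimes\FF_p$. By Lemma \ref{l:frob}, either $K_p=0$, or $p\mid w$ and $\dim K_p=v_{w/p}$. By Lemma \ref{l:growth}, $\dim K_p<r$ in both cases. So no prime divides $d_1$, and $d_1=1$.

Next, $\varphi_0$ is injective on $K_p$. Indeed, a non-zero element of $K_p$ is $y^p$ with $0\ne y\in P_{w/p}\otimes\FF_p$, and $\varphi_0(y^p)=\bar\varphi(y)^p$. Here $\bar\varphi(y)\ne0$ by the inductive hypothesis, and the ring $V\otimes\FF_p$ has no non-zero nilpotent elements.

Thus the vectors $u_i=\varphi_0(y_i)$ of $V_w\cong\ZZ^r$ satisfy the hypothesis of Lemma \ref{l:lat}. Let $u'_i$ be the basis provided by that lemma, and choose $\psi$ with $\psi(l_i)=(u'_i-u_i)/d_i$. Then $\varphi_0+\psi j$ sends $y_i$ to $u'_i$.
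\end{proof}

\subsection{Proof of (i)}
Let $\bar\Phi:G\to\Qs_X$ be the graded Hopf algebra homomorphism obtained from $\bar\varphi$ by Lemma \ref{l:univ}. It coincides with $\bar\varphi$ on $P$. By Proposition \ref{p:prim} and Lemma \ref{l:phi}, for every field $k$ the map $\bar\Phi\otimes k$ is injective on primitive elements. It is therefore injective, because a non-zero element of least weight in its kernel would be primitive. By \eqref{e:hilb}, $G$ and $\Qs_X$ have the same finite rank in each weight. So $\bar\Phi\otimes k$ is bijective for every field $k$, and $\bar\Phi$ is an isomorphism.

By Lemma \ref{l:poly}, there is a ring homomorphism $\varphi:I\to V$ with $\varphi(x_\alpha)=\bar\varphi(\bar x_\alpha)$. Since $\Delta$ respects the filtration and $F_0H=\ZZ$, the map $\bar\Delta^{w}$ kills $I\cap F_wH$. So Lemma \ref{l:univ} yields a Hopf algebra homomorphism $\Phi:H\to\Qs_X$. It maps $F_wH$ into the span of the words of weight at most $w$, and the associated graded map is $\bar\Phi$. By induction on $w$, it maps $F_wH$ isomorphically onto this span.

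\subsection{Proof of (ii)}
The rule $[D]\mapsto z^{-1}[D]$ respects \eqref{e:skein}, so it defines a $\ZZ[z]$-algebra homomorphism $\iota:\E\to H[z,z^{-1}]$. The term of \eqref{e:delta} indexed by $f$ contains $z^{|f|}$ and $|f|+1$ diagrams. Hence $\iota$ commutes with the comultiplications.

By Lemma \ref{l:poly}, $\iota$ becomes an isomorphism when $z$ is inverted, and $\E$ is free over $\ZZ[z]$. So $\iota$ and $\iota\otimes\iota$ are injective. The image of $\iota$ is generated over $\ZZ[z]$ by the elements $z^{-1}x_\alpha$. It contains $z^{-1}I$, since
$$z^{-1}x_{\alpha_1}\cdots x_{\alpha_n}=z^{n-1}\prod_{i=1}^n(z^{-1}x_{\alpha_i}).$$
Thus the image is the Rees algebra of $H$, and (ii) follows from (i). \qed

\section{The Lie algebra of homotopy invariants}\label{s:lie}

\subsection{Indecomposable elements}
The map $[D]\mapsto\langle D\rangle$ induces an isomorphism $I/I^2\to\A_0(\ZZ)$. It is well defined by \eqref{e:skein}, and it sends the basis $\{x_\alpha\}$ to the basis $\str_0$.

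The difference of $\Delta$ and the opposite comultiplication induces a cobracket on $I/I^2$. Only the labelings with exactly one cutting arrow contribute to it, and each arrow $e$ is the cutting arrow of one such labeling. The corresponding term of $\Delta[D]$ is $[D'_e]\otimes[D''_e]$ if $e$ is positive and $-[D''_e]\otimes[D'_e]$ if $e$ is negative. So this cobracket is $\nu$. By Theorem \ref{th:main}, for every commutative ring $k$ we obtain an isomorphism of filtered Lie coalgebras
\begin{equation}\label{e:indec}
\A_0(k)\cong\big(\Qs_X^+/(\Qs_X^+)^2\big)\otimes k.
\end{equation}

\subsection{Proof of Theorem \ref{th:lie}}
By \cite[Theorem 3.3]{ho}, the graded Hopf algebra $\Qs_X\otimes\QQ$ is isomorphic to the shuffle algebra on $V\otimes\QQ$. Its graded dual is the tensor algebra with $v_w$ primitive generators of weight $w$. In characteristic zero, the primitive elements of this tensor algebra form the free Lie algebra $\LL$, see \cite[Chapter 1]{re}. They are dual to the indecomposable elements of the shuffle algebra. Now \eqref{e:indec} gives (i).

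We next deduce (ii) from (i), over an arbitrary field. Let $f,g\in\prod_w\LL_w$ be linearly independent. After subtracting a multiple of $f$ from $g$, we may assume that their non-zero components $f_0,g_0$ of least weight are linearly independent. Every subalgebra of a free Lie algebra over a field is free, by the Shirshov--Witt theorem \cite[Chapter 2]{re}. The subalgebra generated by $f_0,g_0$ has dimension at least two, so it is free of rank two. Being graded and generated by these two homogeneous elements, it is freely generated by them. The part of least weight of a non-trivial Lie relation between $f$ and $g$ would be a non-trivial relation between $f_0$ and $g_0$. So there is no such relation.

Finally, let $k$ have characteristic $p>0$. By \eqref{e:indec}, $\A_0(k)^*$ is the Lie algebra of functionals $f$ on $\Qs_X\otimes k$ satisfying
$$f(u*v)=f(u)\varepsilon(v)+\varepsilon(u)f(v),$$
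where $\varepsilon$ is the counit and the bracket is the commutator in the dual algebra. The dual algebra is a completed free associative algebra. If $f\ne0$ satisfies the identity above, then so does $f^p$, by the binomial formula. The element $f^p$ is non-zero and begins in a higher weight than $f$. Thus $f$ and $f^p$ are linearly independent and commute. So (ii) fails, and therefore (i) fails too. \qed

\subsection{Kernel and image of the cobracket}
Let $\tau$ be the cyclic permutation of three tensor factors.

\begin{corol}\label{c:ker}
Let $k$ be a field of characteristic zero. The elements of $\Ker\nu\subset\A_0(k)$ that involve only classes of weight at most $w$ form a space of dimension $v_1+\dots+v_w$. An antisymmetric tensor $T\in\A_0(k)\otimes\A_0(k)$ lies in the image of $\nu$ if and only if
$$(\id+\tau+\tau^2)(\id\otimes\nu)(T)=0.$$
\end{corol}

\begin{proof}
Under the isomorphism of Theorem \ref{th:lie}, $\Ker\nu$ is the graded dual of $\LL/[\LL,\LL]$. The second claim is the graded dual of the exactness of the Chevalley--Eilenberg sequence $\Lambda^3\LL\to\Lambda^2\LL\to\LL$. This sequence is exact because the second homology of a free Lie algebra vanishes.
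\end{proof}

\section{Open questions}

1. The isomorphism of Theorem \ref{th:main} depends on the choices made in Lemma \ref{l:phi}, and Corollary \ref{c:ker} gives only the size of $\Ker\nu$. Is there a basis of $\Ker\nu$, or a set of colours, with a direct description in terms of curves?

2. The strings homotopic to ones realized on a surface of a fixed genus span a Lie subcoalgebra of $\A_0(k)$. Its dual is a quotient of the completed free Lie algebra of Theorem \ref{th:lie}. What are its defining relations?

\end{document}
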